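# Exact statistics of Coulomb disorder in weakly interacting three-dimensional Dirac systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged impurities break a three-dimensional Dirac semimetal into electron and hole puddles. These are usually described by Thomas–Fermi theory with a self-consistent Gaussian potential. I solve the problem in the weak-coupling limit without either approximation, starting from the many-body ground state of lattice electrons with unscreened Coulomb interaction. The distribution of the local Fermi energy is the squared ground-state wave function of a quartic oscillator. The same oscillator gives the potential correlations and the equation of state at every doping. The self-consistent theory turns out to be the Gaussian variational approximation to this oscillator.

## I. Introduction

A three-dimensional Dirac system (3DDS) at neutrality has no carriers, so the impurity potential must create the carriers that screen it. The resulting scales are easy to estimate. Let $N$ be the impurity concentration, $v_F$ the Dirac velocity, $\kappa$ the dielectric constant, $g$ the degeneracy and $\alpha=e^2/\kappa\hbar v_F$. A region of size $\ell$ contains an excess of about $\sqrt{N\ell^3}$ charges, which shift its Fermi energy by $\Gamma\sim\alpha\hbar v_F\sqrt{N\ell}$. The shift supplies about $g(\Gamma\ell/\hbar v_F)^3$ carriers. Equating the two numbers gives, with convenient prefactors,

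$$\ell=\frac1\alpha\Big(\frac{6}{gN}\Big)^{1/3},\qquad \Gamma_*=\alpha\hbar v_F\sqrt{2\pi N\ell}.\tag{1}$$

Skinner [1] obtained these scales by adapting the theory of screening in doped semiconductors [2,3]. He used the Thomas–Fermi (TF) approximation, took the potential to be Gaussian, and screened it with the average density of states (DOS). His equation for the amplitude $\Gamma$ at chemical potential $\mu$ is

$$\Gamma^4(\Gamma^2+\mu^2)=\Gamma_*^6/24.\tag{2}$$

Later studies of transport and of the DOS use similar estimates or self-consistent closures [4–6], as does a recent review [7].

Two steps in this theory are uncontrolled. First, the local DOS fluctuates by as much as its mean, however small $\alpha$ is. Second, the puddle energy is of order $\alpha^2$, while the neglected exchange and correlation energies of the Dirac sea are of order $\alpha$ and $\alpha^2$. Rigorous work on random Coulomb systems establishes the thermodynamic limit [8] and the existence of mean-field ground states [9], but it does not determine the potential distribution.

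This paper removes both approximations. The answer is expressed through the oscillator

$$\mathcal H_j=-\frac{d^2}{du^2}+u^4-4ju,\tag{3}$$

where $j$ measures the net doping.

Several tools are borrowed. Dimensional reduction is due to Parisi and Sourlas [10], and Refs. [11,12] prove versions of it. I derive the version needed here directly. The TF equation for a single charge in a 3DDS was studied in Ref. [13]. The many-body argument adapts coherent-state bounds [14], the Schrieffer–Wolff transformation [15], Rumin's kinetic inequality [16], and pair-operator estimates of the kind used for Fermi gases [17]. To my knowledge, the solution of the disordered many-body problem is new.

Section II states the result [Eqs. (6)–(8)]. Section III solves the TF problem exactly, and Sec. IV shows that it describes the many-body ground state. Section V gives the disorder amplitude, DOS and puddle size, and shows that $\Gamma$ decreases monotonically with $|\mu|$. Section VI discusses the limits of the result.

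## II. Model and main result

Consider a periodic cubic lattice of side $L$ with finitely many orbitals per site. Set the lattice constant and $\hbar v_F$ to one. The hopping Hamiltonian $h$ is translation invariant and has finite range. It has $m_-\ge2$ bands below zero and $m_+\ge2$ above, with projectors $P_\mp$.

The bands reach zero energy only at finitely many conical nodes. Thus the smallest absolute eigenvalue $\varepsilon(k)$ is at least a constant times the distance to a node. The signed number of states per site between $0$ and $E$ is $\mathcal N(E)\simeq c_0E^3$ at small $E$, with $c_0=g/6\pi^2$. For anisotropic cones this defines $v_F$.

The many-body Hamiltonian is

$$H=K+\frac\alpha2\big(q-\rho,\;v(q-\rho)\big),\qquad v=4\pi D^{-1},\quad D=-\Delta+L^{-2}.\tag{4}$$

Here $K\ge0$ is the second-quantized $h$ minus the energy of the filled sea, $q_x$ is the electron number at site $x$ minus $m_-$, and $\Delta$ is the lattice Laplacian. The term $L^{-2}$ gives the sample a finite capacitance. Ground states are taken over all particle numbers. The potential operator is $\hat V=\alpha v(\rho-q)$.

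The impurity charges are $\rho_x=\bar\rho+\zeta_x$, with $\bar\rho=jc_0\Gamma_*^3$. The $\zeta_x$ are independent and identically distributed, with mean zero, variance $N>0$ and $|\zeta_x|\le5/4$. Their law may depend on $\alpha$, so monovalent donors and acceptors with concentration difference $\bar\rho$ are included.

Brackets $\langle\cdot\rangle$ average over the quantum state, the disorder and the sites. Extensive quantities, including traces and inner products, are disorder averaged and taken per site. I write $\|f\|_p=\langle|f|^p\rangle^{1/p}$ and $\|A_x\Psi\|^2=\langle A_x^\dagger A_x\rangle$. **The limit $L\to\infty$ is always taken first**, followed by $\alpha\to0$ at fixed $N$ and $j$. Constants implied by $\lesssim$ are independent of $L$, $\alpha$ and the state.

Let $\mathcal E_n(j)$ and $\psi_n$ be the eigenvalues and eigenfunctions of $\mathcal H_j$, and write $\Delta_n=\mathcal E_n-\mathcal E_0$ and $u_{0n}=\int\psi_0u\psi_n\,du$. The *ground-state process* is the stationary process $u(z)$ with path weight $\exp[-\int(u'^2/4+u^4-4ju)dz]$. Its one-point density is $\psi_0^2$, and

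$$\mathrm{Cov}\big(u(0),u(z)\big)=\sum_{n\ge1}u_{0n}^2e^{-\Delta_n|z|}.\tag{5}$$

**Theorem.** There is a field $U_x$, determined by the impurities, with the following properties for any choice of ground states of $H$.

(i) Along any line, with distance measured in units of $\ell$, the finite-dimensional distributions and moments of $U/\Gamma_*$ converge to those of the ground-state process.

(ii) For fixed $t$ and $|r|\le t\ell$,

$$\big\langle(\hat V_{x+r}-\hat V_x-U_{x+r}+U_x)^2\big\rangle=o(\Gamma_*^2).\tag{6}$$

(iii) For every smooth, compactly supported $\varphi$,

$$\Big\langle\Big[\ell^{-3}\sum_y\varphi\big(\tfrac{y-x}{\ell}\big)\,(q_y-c_0U_y^3)\Big]^2\Big\rangle=o(\Gamma_*^6).\tag{7}$$

(iv) For a given law of $\zeta$, the ground-state energy per site obeys

$$e(j)-e(0)=\tfrac14c_0\Gamma_*^4\,[\mathcal E_0(0)-\mathcal E_0(j)]+o(\Gamma_*^4).\tag{8}$$

## III. Distribution of the Thomas–Fermi potential

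### A. Continuum limit

Fix an auxiliary parameter $0<\theta\le1$, which is sent to zero last. Constants may depend on it unless I say otherwise. Define $U$ and $n$ by

$$U=\alpha v(\rho-n),\qquad n=c_0(U^3+\theta\Gamma_*^2U).\tag{9}$$

The solution is the unique maximizer of the concave functional

$$(U,\rho)-\frac{(U,DU)}{8\pi\alpha}-c_0\Big\langle\frac{U^4}4+\frac{\theta\Gamma_*^2U^2}2\Big\rangle .$$

Call the maximum $E_{\rm TF}$. The maximum principle gives $|n|\le\max|\rho|\le3/2$.

With $U=\Gamma_*u(x/\ell)$, Eq. (9) becomes $\ell^2Du+8(u^3+\theta u-j)=\xi_\ell$. The noise $\xi_\ell$ has variance $8\pi\ell^3$ on a lattice of spacing $1/\ell$. Put $G_\theta=(\ell^2D+8\theta)^{-1}$ and $Z=G_\theta\xi_\ell$. Since $Z$ is a sum of independent bounded variables, its moments are bounded and its increments over a scaled distance $r$ are $O(r^{1/2})$ in every $L^p$.

The remainder $Y=u-Z$ solves

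$$[\ell^2D+8\theta+8(u^2+uZ+Z^2)]\,Y=8(j-Z^3).$$

Because $u^2+uZ+Z^2\ge0$, we have $|Y|\le8G_\theta|j-Z^3|$. So $Y$ and its scaled Laplacian have bounded moments. In lattice units, with $M^2=8\theta/\ell^2$,

$$\begin{gathered}\|U\|_p\lesssim\alpha^{1/2},\qquad\|U_{\cdot+r}-U\|_p\lesssim\alpha|r|^{1/2},\\ U=4\pi\alpha(D+M^2)^{-1}\zeta+W,\qquad\|\nabla W\|_2\lesssim\alpha^{3/2}.\end{gathered}\tag{10}$$

By Kolmogorov's criterion the scaled fields are tight. By the central limit theorem, every limit is a stationary solution in $\mathbb R^3$ of

$$-\Delta u+8(u^3+\theta u-j)=\xi,\qquad\langle\xi(x)\xi(y)\rangle=8\pi\delta(x-y).\tag{11}$$

The difference $f$ of two such solutions obeys $(-\Delta+8\theta)|f|\le0$ and has bounded mean, so it vanishes. Hence the scaled field converges, with all moments, to the unique solution of Eq. (11).

### B. Reduction to one dimension

By isotropy it suffices to study the $z$ axis. Let $V_1(u)=2u^4-8ju$, and let $1_T$ be the indicator of the slab $|z|<T$. For $0\le\lambda\le1$ consider

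$$-\Delta u+8\theta u+\lambda1_TV_1'(u)=\xi .$$

The preceding bounds apply. The response $\delta u(x)/\delta\xi(y)$ is the kernel of $G=\mathcal L^{-1}$, where $\mathcal L=-\Delta+8\theta+\lambda1_TV_1''(u)$, and $0\le G\le G_\theta$.

Let $F$ be a smooth functional of $u$ on a segment of the axis, with derivative $J=\delta F/\delta u$ a measure whose total variation has finite moments. Then $\delta F/\delta\xi=f:=GJ$. Let $F_1=\int\varphi V_1(u)\,d^3x$, with $\varphi$ a test function. Then $\delta F_1/\delta\xi=f_1:=G[\varphi V_1'(u)]$, which has a square-integrable gradient.

Translating the noise by $a$ inside $F_1$ gives

$$\partial_{a_i}\big\langle F\,F_1[\xi(\cdot+a)]\big\rangle_{a=0}=-8\pi\Big\langle\int f\,\partial_if_1\Big\rangle.\tag{12}$$

This is checked term by term in the Wiener chaos expansion. At order $n$ the derivative acts on one of $n$ symmetric arguments, which is also what the right side produces. The sums converge because $f$ and $\nabla f_1$ are square integrable.

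Take $i$ transverse to the axis. Then $\mathcal L(x_if_1)=x_i\varphi V_1'-2\partial_if_1$. Pair this with $f$, and use $\mathcal Lf=J$ and $x_iJ=0$. The result is $\int f\,\partial_if_1=\frac12\int x_i\varphi fV_1'$.

The problem is invariant under transverse translations and rotations. So Eq. (12) says that $B(x)=\langle F\,V_1(u(x))\rangle$ obeys

$$\partial_rB=-4\pi r\,\langle f\,V_1'(u)\rangle,\qquad r=|x_\perp|.\tag{13}$$

The function $B$ is continuous. It factorizes as $r\to\infty$, because translations of white noise are mixing. Integrating over the transverse plane gives

$$\int d^2x_\perp\langle fV_1'(u)\rangle=\tfrac12\,\mathrm{Cov}\big(F,V_1(u(0,z))\big).\tag{14}$$

Now $\partial_\lambda u=-G[1_TV_1'(u)]$. Equation (14) therefore yields

$$\partial_\lambda\langle F\rangle_\lambda=-\mathrm{Cov}_\lambda(F,\mathcal A),\qquad \mathcal A=\tfrac12\int_{-T}^TV_1(u(0,z))\,dz.$$

Since $\mathcal A$ is bounded below, we may replace $F$ by $Fe^{-(1-\lambda)\mathcal A}$. The logarithmic $\lambda$ derivative of its expectation is $\langle\mathcal A\rangle_\lambda$, whatever the positive functional $F$. Consequently

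$$\langle F\rangle_{\lambda=1}=\langle Fe^{-\mathcal A}\rangle_{\lambda=0}\big/\langle e^{-\mathcal A}\rangle_{\lambda=0}.$$

At $\lambda=0$ the field on the axis is Gaussian, with covariance $e^{-m|z|}/m$ and $m^2=8\theta$. This is the ground-state process of $-d^2/du^2+2\theta u^2$.

Let $T\to\infty$. The slab solution converges to the solution $u$ of Eq. (11), since they differ by at most $G_\theta[(1-1_T)|V_1'(u)|]$. By the Feynman–Kac formula, the law of $u$ on the axis is the ground-state process of $\mathcal H_j+2\theta u^2$. Its moments are bounded uniformly in $\theta$, and it converges to the process of $\mathcal H_j$ as $\theta\to0$.

## IV. The many-body ground state

The aim is to bound the energy from above and below to accuracy $o(\alpha^2)$. The exchange and correlation energies will cancel between the two bounds.

### A. Basic estimates

Write the electron operator as $a_x+c_x^\dagger$, where $a$ annihilates particles in $P_+$ and $c$ annihilates holes in $P_-$. With orbital indices suppressed,

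$$q=d+b+b^\dagger,\qquad d=a^\dagger a-c^\dagger c,\qquad b=ca.$$

Let $A$ denote either $a$ or $c$. In an arbitrary state $\Psi$, pure or mixed, let $n^{\rm ex}_x$ be the quantum expectation of $a_x^\dagger a_x+c_x^\dagger c_x$. Define $\mathcal X=\langle n^{\rm ex}\rangle$ and $\mathcal K=\langle K\rangle+\alpha^2$.

The part of $A_x$ with excitation energies below $\epsilon$ has operator norm $\lesssim\epsilon^{3/2}$. Hence the density of excitations above $\epsilon$ is at least $(\sqrt{n_x^{\rm ex}}-C\epsilon^{3/2})_+^2$. Integrating over $\epsilon$ gives [16]

$$\mathcal X\le\|n^{\rm ex}\|_{4/3}\lesssim\mathcal K^{3/4}.\tag{15}$$

Next, uniformly in $r$,

$$\|A_xA'_{x+r}\Psi\|\lesssim\mathcal K^{1/2}.\tag{16}$$

To see this, split both factors into dyadic energy shells and group the terms by the higher shell $\epsilon$. The two factors anticommute, so the higher one can act first on $\Psi$, giving $(\mathcal K/\epsilon)^{1/2}$. The lower one has norm $\lesssim\epsilon^{3/2}$. The dyadic sum of $\epsilon\,\mathcal K^{1/2}$ converges.

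Let $A^>$ be $A$ multiplied by a smooth energy filter that vanishes below $\delta$ and equals one above $2\delta$. The same argument, with $\min(\epsilon,2\delta)^{3/2}$ for the lower factor, gives

$$\|(A_xA'_{x+r}-A_x^>A'^>_{x+r})\Psi\|\lesssim\delta\,\mathcal K^{1/2}.\tag{17}$$

Finally, perturbation theory for spectral projectors bounds the Hilbert–Schmidt norm $O(k,p)=\|P_-(k+p)P_+(k)\|$ by $C\min(1,|p|/\varepsilon(k))$. Averaging over $k$,

$$S(p):=\overline{O^2}\lesssim p^2,\qquad\Pi(p):=\overline{O^2/(\varepsilon+\alpha)}\lesssim p^2\ln\frac{C}{|p|+\alpha}.\tag{18}$$

Since $S(p)=\sum_x(1-\cos p\cdot x)\|P_-(x)\|^2$, it follows that $\sum_x|x|^2\|P_\pm(x)\|^2\lesssim1$.

### B. Reduction of the Hamiltonian

Split $v=v_s+v_l$, with

$$v_s=4\pi\int_0^{R^2}e^{-tD}dt,\qquad R=\alpha^{-7/20}.$$

Both parts are positive definite, and $\sum_x|v_s(x)|\le4\pi R^2$. Equation (9) gives the exact identity

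$$\langle H\rangle=E_{\rm cl}+\Big\langle K-(U,q)+\frac\alpha2\big(q-n,v_s(q-n)\big)\Big\rangle+\mathcal C,\tag{19}$$

where

$$\mathcal C=\frac\alpha2\big\langle(q-n,v_l(q-n))\big\rangle\ge0,\qquad E_{\rm cl}=E_{\rm TF}+c_0\Big\langle\frac{U^4}4+\frac{\theta\Gamma_*^2U^2}2\Big\rangle .$$

The short-range terms containing $n$ are $\lesssim\alpha R^2(\alpha^{3/2}\mathcal X^{1/2}+\alpha^3)=o(1)\mathcal K$.

Normal order $\frac12(q,v_sq)$ with respect to the filled sea. Three kinds of terms appear.

- There is a constant $E_x=O(1)$, independent of the impurities.
- There is a one-body operator with kernel $X(r)=\frac12v_s(r)(P_+-P_-)(r)$. Since $v_s(r)\lesssim(1+|r|)^{-1}$, Eq. (18) and Cauchy–Schwarz give $\sum_r\|X(r)\|\lesssim1$. Its $a^\dagger a$ and $c^\dagger c$ parts contribute $O(\alpha\mathcal X)=o(1)\mathcal K$ to the energy.
- There are quartic terms. By Eq. (16), those containing both creators and annihilators contribute $\lesssim\alpha R^2(\mathcal K+\sqrt{\mathcal X\mathcal K})\lesssim\alpha^{1/20}\mathcal K$.

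The terms that remain only destroy or only create pairs. Thus, in every state,

$$\langle H\rangle=E_{\rm cl}+\alpha E_x+\big\langle K-(U,d)+\alpha(\tilde Q+\tilde Q^\dagger)\big\rangle+\mathcal C+o(1)\mathcal K,\tag{20}$$

$$\tilde Q=-\alpha^{-1}(U,b)+(c,Xa)+\tfrac12(b,v_sb).$$

Now fix a range $R_0$, and let $v_0$ and $X_0$ be $v_s$ and $X$ with $R$ replaced by $R_0$. Define

$$Q=-(v_0\zeta,b^>)+(c^>,X_0a^>)+\tfrac12(b^>,v_0b^>),\qquad b^>=c^>a^>.$$

I claim that

$$\alpha|\langle\tilde Q-Q\rangle|\le\eta\mathcal K,\qquad\alpha|\langle\tilde Q\rangle|\lesssim\alpha\mathcal K^{1/2}+o(1)\mathcal K,\tag{21}$$

where $\eta=C(1+R_0)^{-1/4}+C(R_0)\delta+o(1)$. First truncate the range in each of the three terms.

*Potential term.* Put $U'=U-\alpha v_0\zeta$. Cauchy–Schwarz over particle modes gives

$$|\langle(U',b)\rangle|^2\le(\langle K\rangle+\alpha\mathcal X)\sum_p\langle|U'_p|^2\rangle\,\Pi(p),$$

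where $U'_p$ are Fourier coefficients. By Eq. (10), $U'-W=4\pi\alpha D^{-1}[e^{-R_0^2D}-M^2/(D+M^2)]\zeta$. Equations (10) and (18) then bound the sum by $C\alpha^2(1+R_0)^{-1/2}+C\alpha^3\ln(1/\alpha)$.

*Exchange term.* We have $v_s-v_0\lesssim(1+R_0+|r|)^{-1}$, so $\sum_r\|X-X_0\|\lesssim(1+R_0)^{-1/2}$. Apply Eq. (16).

*Quartic term.* The Fourier modes of $b$ satisfy $[b_p,b_p^\dagger]\le S(p)$. With $\omega=v_s-v_0$, Cauchy–Schwarz and Eq. (16) give

$$|\langle(b,\omega b)\rangle|^2\lesssim\mathcal K\Big[\int d^3p\,\hat\omega^2S+R^4\mathcal K\Big]\lesssim\mathcal K\big[(1+R_0)^{-1}+R^4\mathcal K\big].$$

After truncation the kernels are summable and $v_0\zeta$ is bounded. By Eq. (17), inserting the filters changes the expectation by at most $C(R_0)\delta\mathcal K^{1/2}$. Since $\alpha\le\mathcal K^{1/2}$ and $\alpha R^2\to0$, this proves the first bound in Eq. (21). Taking $R_0=0$ proves the second.

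### C. Low-energy modes

Write $K=K_{\rm lo}+K_{\rm hi}$, dividing the modes at energy $\delta$. I treat particles explicitly. Holes are treated in the same way, with $h$, $U$ and $n$ reversed in sign.

Put $s=\alpha^{3/5}$ and $\Lambda=\alpha^{2/5}$, so that $s\ll\Gamma_*\ll\Lambda$. Take a real smooth $w$ supported in $(-1,1)$ with $\int w^2=1$. For $E\ge s$ define

$$w_E=s^{-1/2}w\Big(\frac{h-E}{s}\Big),\qquad N_E=\sum_x\|w_E(x)\|^2,\qquad\tilde N_E=\frac{\mathcal N(E+s)-\mathcal N(E-s)}s .$$

Then $N_E\lesssim\tilde N_E$. The momentum derivative of $w_E$ is $O(s^{-3/2})$, and it vanishes unless an eigenvalue lies in the window. Plancherel's theorem gives

$$\sum_x|x|^\beta\|w_E(x)\|^2\lesssim s^{-\beta}\tilde N_E,\qquad0\le\beta\le2.\tag{22}$$

*Lower bound.* Suppose $\mathcal K\lesssim\alpha^2$, and let $0\le\gamma\le P_+$ be the one-body density matrix of the particles. The occupation $m_E(y)=\mathrm{tr}\,(w_E\gamma w_E)(y,y)$ lies between $0$ and $N_E$.

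Let $\Theta=\int_s^\Lambda w_E^2\,dE$. Equation (15) gives $\mathrm{Tr}\,U^2\gamma\lesssim\alpha^{5/2}$, and $\mathrm{Tr}(1-\Theta)^2\gamma\lesssim s^3+\mathcal K/\Lambda$. Hence $|\mathrm{Tr}\,U(1-\Theta)\gamma|\lesssim\alpha^{41/20}$.

Equations (10) and (22) give $\|[U,w_E]\|_{\rm HS}^2\lesssim\alpha^2\tilde N_E/s$. Commuting one factor $w_E$ through $U$ in $\mathrm{Tr}\,U\Theta\gamma$ therefore costs at most $C(\alpha^2\Lambda^3\mathcal X/s)^{1/2}\lesssim\alpha^{41/20}$. Thus

$$\mathrm{Tr}\,U\gamma=\int_s^\Lambda dE\,\langle Um_E\rangle+o(\alpha^2).\tag{23}$$

The low-energy kinetic energy of the particles is at least $\int_s^\Lambda(E-s)\langle m_E\rangle\,dE$, and $s\mathcal X=o(\alpha^2)$. The integral of $(E-U)m_E$ is smallest when exactly the windows with $E<U$ are full. Adding the holes and using $\mathcal N(E)\simeq c_0E^3$,

$$\langle K_{\rm lo}-(U,d)\rangle\ge-\tfrac14c_0\langle U^4\rangle-o(\alpha^2).\tag{24}$$

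*Trial state.* Choose $E_y\ge s$ so that $\int_s^{E_y}N_E\,dE=(n_y)_+$. This is possible because $n\le3/2<m_+$. Let $I_E(y)$ be the indicator of $E<E_y$, and set

$$\gamma=\int_s^\infty w_EI_Ew_E\,dE\le P_+ .$$

Construct the holes likewise. Let $\Phi$ be the quasi-free state with these excitations, and let $n'$ be its mean charge density.

Since $E_y\lesssim|n_y|^{1/3}+s$, we have $\|I_E\|_2\le C_p(\alpha^{1/2}/E)^p$ for every $p$. In particular, $\int\tilde N_E\|I_E\|_2\,dE\lesssim\alpha^{3/2}$. Also, the occupation of modes above $\delta$ is smaller than any power of $\alpha$.

For any field $f$, the particle part of $(f,n'-n)$ is

$$\int dE\sum_x\|w_E(x)\|^2\,\big\langle I_E(y)(f_{y+x}-f_y)\big\rangle .$$

For $f=U$, Eqs. (10) and (22) bound this by $C\alpha^{5/2}s^{-1/2}=o(\alpha^2)$. For general $f$ the bound is $C\alpha^{3/2}s^{-1}\|\nabla f\|_2$. Choosing $f=v(n'-n)$ gives $\alpha(n'-n,v(n'-n))\lesssim\alpha^4/s^2=o(\alpha^2)$.

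By Wick's theorem, the quantum structure factor of $\Phi$ is at most $S(p)+\mathcal X$. Its contribution to $\mathcal C$ is $\lesssim\alpha(R^{-3}+\mathcal X/R)=o(\alpha^2)$. Finally, $\langle K\rangle_\Phi=\frac34c_0\langle|n/c_0|^{4/3}\rangle+o(\alpha^2)$. Inserting Eq. (9) for $n$, we obtain

$$\mathcal C_\Phi=o(\alpha^2),\qquad\langle K-(U,d)\rangle_\Phi\le-\tfrac14c_0\langle U^4\rangle+[C\theta^{4/3}+o(1)]\alpha^2.\tag{25}$$

Here $C$ is independent of $\theta$, by the uniform moment bounds of Sec. III B.

### D. High-energy modes

Define

$$\mathcal T=\int_0^\infty e^{tK}Qe^{-tK}dt,\qquad\Sigma=\mathcal T-\mathcal T^\dagger,$$

so that $[K,\Sigma]=-(Q+Q^\dagger)$. Each operator in $Q$ annihilates modes above $\delta$ through a smooth filter. Under this evolution its kernel decays exponentially in $t$ and faster than any power in space.

Thus $\Sigma$ is a sum of bounded, rapidly decaying, charge-conserving local terms. So are its iterated commutators with $Q+Q^\dagger$. Taylor's formula gives, in operator norm per site,

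$$e^{-\alpha\Sigma}[K_{\rm hi}+\alpha(Q+Q^\dagger)]e^{\alpha\Sigma}=K_{\rm hi}+\tfrac12\alpha^2[Q+Q^\dagger,\Sigma]+O(\alpha^3).$$

The constants here depend on $R_0$ and $\delta$.

Let $e_2\le0$ be the expectation of $\frac12[Q+Q^\dagger,\Sigma]$ in the filled sea. It does not depend on $\bar\rho$. Normal ordering shows that the expectation in any other state differs from $e_2$ by $O(\mathcal X_{\rm hi}^{1/2})$, where $\mathcal X_{\rm hi}\le\langle K_{\rm hi}\rangle/\delta$ counts excitations above $\delta$. Therefore

$$\langle K_{\rm hi}+\alpha(Q+Q^\dagger)\rangle\ge\alpha^2e_2-O(\alpha^3)\tag{26}$$

in every state, with equality up to $O(\alpha^3)$ in $\Phi'=e^{\alpha\Sigma}\Phi$.

The state $\Phi'$ also keeps the properties of $\Phi$ that we need.

- The operator $\Sigma$ commutes with the low-energy modes, so $K_{\rm lo}$ and $m_E$ are unchanged for $E\le\Lambda$.
- Since $e_2\le0$, we have $\langle K_{\rm hi}\rangle\le2\alpha|\langle Q\rangle|+o(\alpha^2)$. For small $\eta$, Eq. (21) then gives $\mathcal K\lesssim\alpha^2$, with a constant independent of $R_0$ and $\delta$.
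- By Eq. (23), $\langle(U,d)\rangle$ changes by $o(\alpha^2)$.
- Each local term of $\Sigma$ conserves charge, so $[q_x,\Sigma]$ is the lattice divergence of a current of bounded norm. The Fourier multiplier $v_l^{1/2}\,\mathrm{div}$ is bounded. Hence $\mathcal C^{1/2}$ changes by $O(\alpha^{3/2})$.

### E. Proof of the theorem

Using $\Phi$ in Eqs. (20) and (21) shows that $e(j)\le E_{\rm cl}+\alpha E_x+C\alpha^2$. In any state, Eq. (15) gives $|\langle(U,d)\rangle|\lesssim\alpha^{1/2}\mathcal K^{3/4}$. A ground state therefore obeys

$$\mathcal K\lesssim\alpha^2+\alpha^{1/2}\mathcal K^{3/4}+\alpha\mathcal K^{1/2}+o(1)\mathcal K,$$

and so $\mathcal K\lesssim\alpha^2$.

Put $E_*=E_{\rm cl}+\alpha E_x+\alpha^2e_2-\frac14c_0\langle U^4\rangle$. Apply Eqs. (20), (21), (24) and (26) to the ground state, and use $\Phi'$ for the upper bound. This gives

$$E_*+\mathcal C-O(\eta)\alpha^2\le e(j)\le E_*+[C\theta^{4/3}+O(\eta)]\alpha^2.\tag{27}$$

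Send $\alpha\to0$, then $\delta\to0$, then $R_0\to\infty$. The ground state satisfies $\limsup\mathcal C/\alpha^2\le C\theta^{4/3}$. We may now let $\theta=\theta(\alpha)$ tend to zero slowly enough that $\mathcal C=o(\alpha^2)$ and the convergence in Sec. III persists. This proves (i).

For (ii), write $\hat V-U=\alpha v_s(n-q)+\alpha v_l(n-q)$. The normal-ordering estimates give $\langle(q-n,v_s(q-n))\rangle\lesssim1$. So the first term has mean square $\lesssim\alpha^2R^2=o(\Gamma_*^2)$. The gradient of the second has mean square at most $8\pi\alpha\mathcal C$. Its increments over $t\ell$ therefore have mean square $\lesssim t^2\ell^2\alpha\mathcal C=o(\Gamma_*^2)$.

For (iii), the squared Fourier transform of $\ell^{-3}\varphi(\cdot/\ell)$ is $\lesssim\ell^{-2}\hat v_l(p)$ for $|p|\le1/R$. Elsewhere it is smaller than any power of $\alpha$. The smeared $q-n$ thus has mean square $\lesssim\mathcal C/(\alpha\ell^2)+o(\alpha^3)=o(\Gamma_*^6)$. The difference $n-c_0U^3$ is $o(\Gamma_*^3)$ because $\theta\to0$.

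For (iv), subtract Eq. (27) at $j=0$ from Eq. (27) at $j$, with the same $\theta$, $R_0$ and $\delta$. The constants $E_x$ and $e_2$ cancel, leaving the difference of $E_{\rm TF}$ up to errors that vanish in the same order of limits. The variational definition gives $\partial E_{\rm TF}/\partial\bar\rho=\langle U\rangle$. The Hellmann–Feynman theorem gives $\int u\psi_0^2\,du=-\frac14d\mathcal E_0/dj$. Integrating over $j$ yields Eq. (8). ∎

## V. Disorder potential, density of states and puddle size

All statements in this section concern the limit in the theorem. Equation (7) identifies $U$ as the local Fermi energy. Its mean is $\mu=\Gamma_*\langle u\rangle$, where averages of $u$ now refer to $\psi_0^2$. Equations (5) and (6) give

$$\big\langle(\hat V_{x+r}-\hat V_x)^2\big\rangle\simeq2\Gamma_*^2\sum_{n\ge1}u_{0n}^2\big(1-e^{-\Delta_n|r|/\ell}\big).\tag{28}$$

The disorder amplitude and correlation length are therefore

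$$\Gamma^2=\Gamma_*^2\,\mathrm{Var}\,u,\qquad r_s=\ell/\Delta_1.\tag{29}$$

The DOS at the local Fermi level, averaged over space as in Ref. [1], is $\langle\nu\rangle=3c_0\Gamma_*^2\langle u^2\rangle$.

The origin of Eq. (2) is now clear. A Gaussian trial function with mean $m$ and variance $\sigma^2$ gives $\mathcal H_j$ the energy

$$\frac1{4\sigma^2}+3\sigma^4+6\sigma^2m^2+m^4-4jm .$$

Minimizing over $\sigma$ gives $\sigma^4(\sigma^2+m^2)=1/24$, which is exactly Eq. (2).

At neutrality, published values for the quartic oscillator are $\mathcal E_0=1.060362$, $\mathcal E_1=3.799673$ and $\langle u^2\rangle=0.362023$ [18,19]. The virial theorem gives $\langle u^4\rangle=\mathcal E_0/3$. The resulting constants are as follows.

| Quantity at $\mu=0$ | Unit | Exact limit | Ref. [1] |
|---|---|---|---|
| $\Gamma$ | $g^{-1/6}\alpha^{1/2}\hbar v_FN^{1/3}$ | 2.033 | 1.990 |
| $\langle\nu\rangle$ | $g^{2/3}\alpha N^{2/3}/\hbar v_F$ | 0.2094 | 0.2005 |
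| $r_s$ | $g^{-1/3}\alpha^{-1}N^{-1/3}$ | 0.6633 | 0.6300 |
| $\langle U^4\rangle/\langle U^2\rangle^2$ | 1 | 2.697 | 3 |

Three further consequences go beyond these constants.

First, deep puddles are much rarer than in the Gaussian theory. At $j=0$ the WKB tail of $\psi_0$ gives

$$P(U)\propto U^{-2}\exp\big(-2|U|^3/3\Gamma_*^3\big),\qquad|U|\gg\Gamma_*.\tag{30}$$

Second, the thermodynamic DOS differs from $\langle\nu\rangle$. For the limiting equation of state (8), second-order perturbation theory gives

$$\frac{d\bar\rho}{d\mu}=\frac{c_0\Gamma_*^2}{8\sum_{n\ge1}u_{0n}^2/\Delta_n}.\tag{31}$$

At $j=0$ the sum is at most $\langle u^2\rangle/\Delta_1$. By Cauchy–Schwarz and the sum rule $\sum_n\Delta_nu_{0n}^2=1$, it is at least $\langle u^2\rangle^2$. Hence

$$0.870<\frac{d\bar\rho/d\mu}{\langle\nu\rangle}<0.879 .$$

Third, **$\Gamma$ is strictly decreasing in $|\mu|$.** Reference [1] raised the possibility of a weak maximum near $|\mu|\sim\Gamma$, caused by skewness of the distribution. The Griffiths–Hurst–Sherman inequality excludes it.

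In the form proved in Ref. [20], the inequality applies to ferromagnetic pair couplings, nonnegative fields, and an even single-site potential whose derivative is convex on $[0,\infty)$. It states that all third cumulants are nonpositive. For $j\ge0$ the time-discretized path integral of $\mathcal H_j$ meets these conditions. Passing to the continuum,

$$\frac{d\,\mathrm{Var}\,u}{dj}=4\int dz\,\langle u(0);u(0);u(z)\rangle\le0,$$

where the semicolons denote the cumulant. The variance is even and analytic in $j$, and it tends to zero as $j\to\infty$. So it decreases strictly with $|j|$. By Eq. (31), $\mu$ is strictly increasing in $j$, and it is odd, which proves the claim.

## VI. Concluding remarks

At weak coupling, the puddle statistics along any line and the equation of state of an interacting, disordered 3DDS follow from a one-dimensional Schrödinger equation. The result depends on the band structure only through $g$ and $v_F$, and on the impurities only through $N$ and $\bar\rho$.

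The Gaussian estimates of the amplitude, average DOS and correlation length are within 6% of the exact limits. This supports their use for materials such as Cd$_3$As$_2$ [1]. The Gaussian theory is less reliable for the compressibility, and it gives the wrong form for the tails.

The theorem takes $\alpha\to0$ at fixed $N$ and gives no useful error estimate at a particular experimental coupling. It does not cover the opposite limit, $N\to0$ at fixed $\alpha$, where logarithmic renormalization of the coupling matters [21]. Nor does it determine the tunneling spectrum or the dc conductivity. The conductivity depends on how puddles connect in three dimensions, which statistics along a single line do not fix.
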